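# Critical order for the first-passage cumulants of time-additive observables in Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which cumulants of the time at which a time-additive observable leaves a large interval are given by large deviation theory. For a finite Markov jump process, all scaled cumulants converge if and only if the observable contains a residence-time term or its cycle weights lie on a lattice. Otherwise the identification of cumulants with derivatives of the limiting generating function fails at a finite order. The first three cumulants at the likely threshold, and the first two at the unlikely one, always converge. For almost every current on a nonequilibrium network with $d\ge2$ independent cycles, the $n$-th scaled cumulant converges exactly when $n\le d+1$ at the likely threshold, and exactly when $n\le d$ at the unlikely one. We obtain the exact growth exponent of the correction at every order for these currents. As an application, the third cumulants of the first-passage time of entropy production at two symmetric thresholds can differ by an amount proportional to the threshold.

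## 1. Introduction

In the classical gambler's ruin problem the stake changes by one unit per round, so the game ends exactly on a threshold [1]. Quantities such as heat or entropy production change in steps of several unrelated sizes, and they overshoot. We show that the overshoot, although bounded, can dominate the cumulants of the duration of the game.

Let $O_t$ be a time-additive observable with a positive average rate, and let

$$T=\inf\{t\ge0:O_t\notin(-\ell_-,\ell_+)\}.$$

Using martingales, Neri [2] expressed the scaled cumulant generating functions $m_\pm$ of $T$ at the two thresholds through the large deviations of $O_t$. This extends earlier inversion formulae [3–5] and underlies recent thermodynamic bounds [6]. For the cumulants $\kappa_n^\pm$ of $T$, conditioned on the side of exit, it suggests

$$\kappa_n^\pm/\ell_\pm\longrightarrow m_\pm^{(n)}(0).\tag{1}$$

Reference [2] works out $n=1,2$ and indicates that higher orders follow likewise. This step interchanges a derivative with the large-threshold limit.

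Relations such as (1) are known for integer-valued counts [7–9]. In renewal theory, Smith [10] obtained linear growth of all cumulants for spread-out increments, and there are expansions of low moments and of ruin probabilities for stopped walks [11,12]. Currents with several incommensurate step sizes are neither integer-valued nor spread out. For such increments, Boyer [13] bounded the remainder in the renewal theorem under Diophantine conditions.

The work closest in spirit to ours is by Dolgopyat and Fernando [14]. They showed that Edgeworth expansions of independent sums with finitely many atoms typically hold up to an order fixed by the number of atoms, and then fail. We borrow their strategy of bounding errors from above by Fourier resonances and from below by single atoms. Arithmetic effects on cumulants also occur in lacunary sums [15]. To our knowledge, no failure of (1) has been identified before.

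In this paper we prove that (1) holds in the following ranges.

| Observable | Positive threshold | Negative threshold |
|---|---|---|
| Any | at least $n\le3$ | at least $n\le2$ |
| Lattice, or with a residence-time term | all $n$ | all $n$ |
| Any other | fails at an explicit finite order | fails at an explicit finite order |
| Almost every current, $d\ge2$ cycles | exactly $n\le d+1$ | exactly $n\le d$ |

The following heuristic explains the last row. The levels reached by $O_t$ are labelled by a $d$-dimensional lattice. A typical level near $\ell$ is visited with probability of order $\ell^{-(d-1)/2}$, by trajectories whose duration deviates from the mean by about $\sqrt\ell$. When the negative threshold moves across that level, the conditional weight of these trajectories changes by a finite factor. Hence $\kappa_n^-$ jumps by about $\ell^{(n-d+1)/2}$. At the positive threshold only their duration changes, by a finite amount, which costs one factor $\sqrt\ell$.

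Section 2 defines the problem. Sections 3–6 each state their results first and then derive them. Section 3 gives a renewal representation, Secs. 4 and 5 treat the two classes of observables, and Sec. 6 treats generic currents and a random walker. Section 7 discusses open problems.

## 2. System setup: first-passage cumulants of time-additive observables

### 2.1 Markov jump processes and observables

Let $X_t$ be an irreducible Markov jump process on a finite set, with rate matrix $\mathbf q$ and any initial distribution $p_0$. We consider

$$O_t=\sum_xc_xN^x_t+\sum_{x\ne y}c_{xy}N^{xy}_t,$$

where $N_t^x$ is the time spent in $x$ and $N_t^{xy}$ counts jumps from $x$ to $y$. A current has $c_x=0$ and $c_{xy}=-c_{yx}$.

The tilted matrix has off-diagonal entries $\mathbf q_{xy}e^{-ac_{xy}}$ and diagonal entries $\mathbf q_{xx}-ac_x$. Let $\lambda(a)$ be its Perron root and $\phi_a>0$ its right eigenvector. The function $\lambda$ is convex and analytic, and

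$$\phi_a(X_t)e^{-aO_t-\lambda(a)t}\tag{2}$$

is the Perron martingale [2,16]. We assume $\bar o=-\lambda'(0)>0$. Statements about the negative threshold also assume that $\lambda$ has a root $a^*>0$.

### 2.2 First-passage cumulants

We treat both thresholds at once. Let $\ell$ be the distance to the threshold on which we condition and $\ell'$ the distance to the other one. Set

$$(\iota,b)=(1,0)\ \text{ at the positive threshold},\qquad(\iota,b)=(0,a^*)\ \text{ at the negative one}.$$

Let $g(\mu)$ be the conditional mean of $e^{\mu T}$, and let $\kappa_n=\partial_\mu^n\ln g(0)$. The function $m=m_\pm$ is the analytic solution, with $m(0)=0$, of

$$\lambda(m_+(\mu))=-\mu\qquad\text{or}\qquad\lambda(a^*-m_-(\mu))=-\mu.$$

Throughout, $\ell\to\infty$ and $\ell'\in[\ell_0,\infty]$, where $\ell_0$ is a sufficiently large constant. Upper bounds are uniform in $\ell'$. The letter $C$ denotes constants independent of $\ell$, $\ell'$ and $\mu$, and $M$ is an arbitrarily large integer.

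### 2.3 Rank and order of an observable

Suppose that all $c_x$ vanish. The weight of a path is the sum of its $c_{xy}$. The weights of closed paths generate a group $\Gamma\subset\mathbb R$ with a basis $\gamma=(\gamma_1,\dots,\gamma_d)$, whose entries are rationally independent. We call $d$ the *rank*.

We say that $O$ is **incommensurate** if all $c_x$ vanish and $d\ge2$. All other observables are **regular**.

Let $V(x)$ be the weight of a fixed path from a reference state to $x$. Appending a return path shows that $c_{xy}+V(x)-V(y)=\gamma\cdot z_{xy}$ for some $z_{xy}\in\mathbb Z^d$. Thus

$$O_t=\gamma\cdot Z_t+V(X_t)-V(X_0),\qquad Z_t=\sum z_{xy}N_t^{xy}.$$

Let $\Lambda(u)$ be the Perron root of the matrix with off-diagonal entries $\mathbf q_{xy}e^{-u\cdot z_{xy}}$ and diagonal entries $\mathbf q_{xx}$. Then $\lambda(a)=\Lambda(a\gamma)$. Define

$$v(a)=\nabla\Lambda(a\gamma)/\lambda'(a),\qquad\gamma\cdot v(a)=1.$$

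The *order* $r$ at a threshold is the least $j\ge1$ with $v^{(j)}(b)\ne0$. It is finite for every incommensurate observable (Appendix A), and generically equal to 1 (Sec. 6).

We call $\gamma$ *Diophantine* if, for each $\epsilon>0$,

$$|\gamma\cdot k|\ge C_\epsilon^{-1}|k|^{-(d-1)-\epsilon}\qquad(0\ne k\in\mathbb Z^d).\tag{3}$$

We use three classical facts [17]. Almost every $\gamma$ is Diophantine. So is every rationally independent $\gamma$ with algebraic entries. Finally, by Khintchine's transference theorem, (3) implies that for each $\epsilon>0$

$$\operatorname{dist}(k,\mathbb R\gamma)\ge C_\epsilon^{-1}|k|^{-1/(d-1)-\epsilon}\qquad(0\ne k\in\mathbb Z^d).\tag{4}$$

## 3. Renewal representation at both thresholds

### 3.1 Main results

For a complex measure $A$, write $\hat A(s)=\int e^{-sy}A(dy)$ and $\|A\|=\int e^{\alpha|y|}|A|(dy)$, with $\alpha>0$ a small constant. We use the same transform for functions.

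**Proposition 1.** *For every $\sigma_0\in(0,\alpha/8]$ there is $\mu_0>0$ such that, for complex $|\mu|\le\mu_0$,*

$$g(\mu)=e^{\ell m(\mu)}\frac{h(\mu,\ell)}{h(0,\ell)},\qquad h=\tilde h+\mathcal O(e^{-\alpha\ell}),\qquad\tilde h=A*U*f,\qquad U=\sum_{j\ge0}\Pi^{*j}.\tag{5}$$

*The measures $A,\Pi$ and the function $f$ are analytic in $\mu$, and $\Pi$ and $f$ vanish on $(-\infty,0]$. Moreover,*

$$\hat\Pi(0)=1,\qquad\|A\|+\|\Pi\|\le C,\qquad|f(y)|\le Ce^{-\alpha y},\qquad\int e^{-\sigma_0y}|U|(dy)\le C.\tag{6}$$

*Only $A$ depends on $\ell'$, and it lies within $Ce^{-\alpha\ell'}$ in norm of its value at $\ell'=\infty$. Both $h(0,\ell)$ and $h_\infty(0)$ exceed $1/C$, where*

$$h_\infty(\mu)=\hat A(0)\hat f(0)/\bar H_\mu,\qquad\bar H_\mu=\int y\,\Pi(dy).$$

### 3.2 Reduction of the negative threshold

We change measure with the martingale (2) at $a=a^*$, which gives the dual process of [2]. Given $X_0=x$,

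$$\langle e^{\mu T};O_T\le-\ell\rangle=\phi_{a^*}(x)\,e^{-a^*\ell}\left\langle\frac{e^{\mu T-a^*(-O_T-\ell)}}{\phi_{a^*}(X_T)};\,-O_T\ge\ell\right\rangle_{\rm dual}.$$

In the dual process, $-O$ has Perron root $\lambda(a^*-a)$ and positive rate $\lambda'(a^*)$. It has the same $\Gamma$, and its function $v$ is $v(a^*-a)$.

We now rename this process and observable, and reweight $p_0$ by $\phi_{a^*}$. At both thresholds we then have $\bar o>0$ and $\lambda(m)=-\mu$, the order $r$ is evaluated at $a=0$, and the first identity in (5) holds with

$$h(\mu,\ell)=\big\langle e^{\mu T-m\ell}\,w(X_T)\,e^{-b(O_T-\ell)};\,O_T\ge\ell\big\rangle.\tag{7}$$

Here $T$ is the exit time from $(-\ell',\ell)$. The weight is $w=1$ if $\iota=1$, and $w=1/\phi_{a^*}$ if $\iota=0$. We keep these conventions until the end of Sec. 5.

Choose $a_1>0$ with $\lambda(a_1)<0$. Fatou's lemma applied to (2) gives, for every stopping time $S$,

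$$\langle e^{-a_1O_S+|\lambda(a_1)|S};S<\infty\rangle\le C.\tag{8}$$

In particular $\mathbb P(\inf O\le-y)\le Ce^{-a_1y}$. Also, $\mathbb P(O_t\le\delta t)$ decays exponentially in $t$ for small $\delta>0$.

### 3.3 Regeneration at records

Call $t$ a *record time* if $O_t=\sup_{s\le t}O_s$, and let $T_y=\inf\{t:O_t\ge y\}$.

We single out a state $x_0$. If some $c_x$ is positive, let $x_0$ be such a state. Otherwise some cycle has positive weight, because $\bar o>0$ and the stationary flux is a positive combination of cycles. Subtract the mean step from each step of this cycle, and let $x_0$ be a state at which the resulting partial sum is largest. If the cycle is run repeatedly from $x_0$, the accumulated weight at the end of each turn exceeds all its earlier values.

In both cases there are $p,L_0>0$ with the following property:

(R) From any state, with probability at least $p$, the process is in $x_0$ at a record time with $O\ge1$ before $O$ exceeds $L_0$.

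To see this, let the process walk to $x_0$ and then either wait there or run the cycle with short holding times.

Let $\xi$ be an independent uniform variable on $(0,1)$. Define $\tau$ as the first record time with $X_\tau=x_0$ and $O_\tau\ge\xi$, and set $H=O_\tau>0$. Restarting at $\tau$ with a fresh $\xi$ cuts the trajectory into independent blocks. We write $\langle\cdot\rangle_0$ for averages started at $x_0$.

**Lemma 2.** *From every initial state, $\tau$ and the number of jumps up to $\tau$ have a finite exponential moment. For small complex $\mu$,*

$$\langle e^{\mu\tau-mH}\rangle_0=1.\tag{9}$$

*If all $c_x$ vanish, the support of $Z=Z_\tau$ under $\langle\cdot\rangle_0$ generates $\mathbb Z^d$, and for small complex $u$,*

$$\langle e^{-u\cdot Z-\Lambda(u)\tau}\rangle_0=1.\tag{10}$$

*Proof.* Put $L=L_0+\max|c_{xy}|+1$. Applying (R) at the record times $T_{jL}$ gives $\mathbb P(\tau>T_{jL})\le(1-p)^j$. Therefore

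$$\mathbb P(\tau>t)\le\mathbb P(O_t\le\delta t)+\mathbb P(\tau>T_{\delta t})$$

decays exponentially. The jump count is dominated by a Poisson process, so its value at $\tau$ also has an exponential tail.

These moments justify optional stopping at $\tau$ for the Perron martingales of $O_t$ and $u\cdot Z_t$ at small real tilts. The eigenvectors cancel because $X_\tau=X_0$. Analytic continuation gives (9) and (10).

For the support, follow any closed path from $x_0$ by $j$ turns of the positive cycle. For all large $j$, the endpoint is a strict record. It ends a block when the variables $\xi$ are small enough, which has positive probability. Subtracting consecutive values of $j$ shows that the displacements of the cycle and of the closed path lie in the group generated by the support. Closed paths through $x_0$ generate $\Gamma$, so this group is $\mathbb Z^d$. ∎

### 3.4 Derivation of Proposition 1

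For $y>0$, let $h_x(y)$ be (7) with $X_0=x$, $\ell=y$ and $\ell'=\infty$. Let $f_x(y)$ be the same average restricted to $H\ge y$, and set both functions to zero for $y\le0$. Put

$$\Pi_x(dy)=\langle e^{\mu\tau-mH};H\in dy\rangle_{X_0=x},\qquad f=f_{x_0},\qquad\Pi=\Pi_{x_0}.$$

Since $\tau$ is a record time, $T_y\le\tau$ if and only if $H\ge y$. The strong Markov property gives

$$h_x=f_x+\Pi_x*U*f.$$

Choose $\alpha\le a_1/4$ small. Lemma 2 gives the bounds on $f_x$ and $\Pi_x$, and (9) gives $\hat\Pi(0)=1$. For small $\mu$ we have $\int e^{-\sigma_0y}|\Pi|(dy)\le1-1/C$. This bounds $U$, justifies the series, and yields $|h_x(y)|\le Ce^{\sigma_0y}$.

Let $T'$ be the first time at which $O\le-\ell'$. Then

$$h=\langle h_{X_0}(\ell)\rangle-\big\langle e^{\mu T'-mO_{T'}}h_{X_{T'}}(\ell-O_{T'});\,T'<T_\ell\big\rangle.$$

We have $\mathbb P(T_\ell<T'<\infty)\le Ce^{-a_1\ell}$. By Cauchy–Schwarz and (8), replacing $T'<T_\ell$ with $T'<\infty$ costs at most $Ce^{(\sigma_0-a_1/2)\ell}$. Hence (5) holds with

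$$A=\sum_x\nu_x*\Pi_x,\qquad\nu_x=p_0(x)\delta_0-\big\langle e^{\mu T'-mO_{T'}}\delta_{O_{T'}};\,X_{T'}=x,\ T'<\infty\big\rangle.$$

The omitted terms $\nu_x*f_x(\ell)$ are $\mathcal O(e^{-\alpha\ell})$. Again by Cauchy–Schwarz and (8), the second term of $\nu_x$ has norm at most $Ce^{-a_1\ell'/2}$.

At $\mu=0$ we have $\hat f(0)>0$ and $\hat A(0)=\mathbb P(T'=\infty)\ge1/2$, provided $\ell_0$ is large. Since the overshoot is bounded, $h(0,\ell)\ge\mathbb P(T'=\infty)/C$. ∎

For small *real* $\mu$, the factor $e^{\mu T-mO_T}$ is, up to bounded factors, the likelihood ratio of a Perron-tilted process with positive drift. So $h$ lies between two positive constants, and $\ell^{-1}\ln g\to m$, as found in [2]. Cumulants require control at complex $\mu$, and there the two classes of observables differ.

## 4. Cumulants of regular observables

### 4.1 Main results

**Theorem 3.** *If $O$ is regular, then $\kappa_n=\ell\,m^{(n)}(0)+\mathcal O(1)$ at either threshold, for every $n$.*

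This part of the classification adapts classical arguments [10,18].

### 4.2 Derivation

It suffices to bound $|U|([y,y+1])$ uniformly in $y$ and in small complex $\mu$. Then $h$ is bounded on a fixed disc. On a smaller fixed disc, $|h(\mu,\ell)/h(0,\ell)-1|\le1/2$, and Cauchy's estimate for the logarithm proves the theorem.

*Rank one.* Take $\gamma>0$. The masses of $U$ are the Taylor coefficients in $z$ of $1/(1-\langle z^Ze^{\mu\tau-mH}\rangle_0)$. At $\mu=0$, Lemma 2 shows that the only pole in the closed unit disc is the simple pole $z=1$. By Rouché's theorem and (9), this remains the only pole in a slightly larger disc for small $\mu$. The coefficients are therefore bounded.

*Some $c_x\ne0$.* We first split off a smooth part of $\Pi$.

- If $c_{x_0}>0$, consider the blocks that stay in $x_0$. For them $H=\xi$ and $\tau=\xi/c_{x_0}$.
- Otherwise, fix a jump sequence that forms a block with positive probability and visits a state with $c_x<0$. The admissible holding times and values of $\xi$ form a finite union of polyhedra of positive volume. On this set, $\tau$ and $H$ are affine and $H$ is nonconstant.

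In either case, multiply the density of these variables by a smooth bump function supported in the interior. This gives $\Pi=\Pi_1+\Pi_2$, where $\Pi_1$ has a smooth compactly supported density and $\Pi_2$ has total variation below $1-1/C$ for small $\mu$. Following Stone [18], write

$$U=U_2+U_2*\Pi_1*U,\qquad U_2=\sum_j\Pi_2^{*j}.$$

The measure $U_2$ has bounded total variation.

At $\mu=0$, the function $1-\hat\Pi(s)$ has a simple zero at $s=0$. It is bounded away from zero on the rest of the strip $0\le\operatorname{Re}s\le\sigma_0$, outside any neighbourhood of that point. By uniform continuity, Rouché's theorem and (9), this persists for small $\mu$ in a strip extending slightly to the left.

The density of $\Pi_1*U$ has transform $\hat\Pi_1/(1-\hat\Pi)$, which decays rapidly on vertical lines. Moving the inversion contour past $s=0$ shows that this density is bounded. ∎

## 5. Cumulants of incommensurate observables

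### 5.1 Main results

Define the bounded constants $C_n=\partial_\mu^n\ln h_\infty(0)$, which depend on $\ell'$ only. Set

$$R_n=\kappa_n-\ell\,m^{(n)}(0)-C_n,\qquad\zeta_n=\frac{n-\iota}{2r}-\frac{d-1}2.$$

**Theorem 4.** *Let $O$ be incommensurate, with rank $d$ and order $r$, and let $n\ge1$.*

*(a) For every $\gamma$, $R_n=o(\ell^{(n-\iota)/(2r)})$.*

*(b) If $\gamma$ is Diophantine, then $R_n=\mathcal O(\ell^{\zeta_n+\epsilon})$ for each $\epsilon>0$.*

*(c) Let $\gamma$ be arbitrary and let $r$ divide $n-\iota$. Let $\ell'$ be either fixed or proportional to $\ell$. Then there is $c>0$ such that, for all large $L$,*

$$\sup_{\ell_1,\ell_2\in[L,L+1]}|R_n(\ell_1)-R_n(\ell_2)|\ge cL^{\zeta_n}.$$

For $r=1$ and Diophantine weights, (b) and (c) determine the exponent at every order. It equals $(n-d)/2$ at the positive threshold and $(n-d+1)/2$ at the negative one.

A finite limit of $\kappa_n/\ell$ would force the oscillation in (c) to be $o(L)$. Theorems 3 and 4 and Appendix A therefore give the following classification.

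**Corollary 5.** *At either threshold, (1) holds for all $n$ if and only if $O$ is regular. For an incommensurate observable, (1) holds for $n\le2r+\iota$, whereas $\kappa_n/\ell$ has no finite limit at*

$$n_c=r(d+1)+\iota.$$

*If $\gamma$ is Diophantine, (1) holds for every $n<n_c$. If $r=1$, it fails for every $n\ge n_c$, and $\kappa_n/\ell$ is unbounded for every $n>n_c$.*

The anomaly requires a sharp threshold.

**Theorem 6.** *Let $\gamma$ be Diophantine. Replace $\ell$ by $\ell+Y$, where $Y$ is independent of the process and has a smooth compactly supported density. Then every conditional cumulant equals $\ell\,m^{(n)}(0)+\mathrm{const}+\mathcal O(\ell^{-M})$, for every $M$.*

### 5.2 Local estimates for the renewal measure

Write $v=v(0)$. Differentiating (10) at $u=m\gamma$ gives

$$\langle Ze^{\mu\tau-mH}\rangle_0=\bar H_\mu\,v(m),\qquad v(m(\mu))=v+\beta\mu^r+\mathcal O(\mu^{r+1}).\tag{11}$$

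Here $\beta\ne0$ because $m'(0)\neq0$, and $\gamma\cdot\beta=0$. We work on the shrinking disc

$$|\mu|\le\epsilon_0\rho,\qquad\rho=\ell^{-1/(2r)},$$

with $\epsilon_0$ a small constant.

Decompose $k\in\mathbb Z^d$ and $\theta\in[-\pi,\pi]^d$ as

$$k=(\gamma\cdot k)v+k^\perp,\qquad\theta=t\gamma+\eta,\qquad\gamma\cdot k^\perp=\eta\cdot v=0.$$

Let $F(u)=\langle e^{\mu\tau-mH-u\cdot Z}\rangle_0$, so that $\hat\Pi(s)=F(s\gamma)$. The form $Q(\eta)=\langle(\eta\cdot Z)^2\rangle_0/\langle H\rangle_0$ is positive definite by Lemma 2. With $s=\sigma+it$, Taylor's formula and (11) give

$$\frac{1-F(\sigma\gamma+i\theta)}{\bar H_\mu}=s+i\eta\cdot(v(m)-v)+\tfrac12Q(\eta)+\mathcal O\big(|s|^2+|s||\eta|+|\eta|^3+|\mu||\eta|^2\big).\tag{12}$$

The second term on the right is at most $C\epsilon_0\ell^{-1/2}|\eta|\le C\epsilon_0(\ell^{-1}+|\eta|^2)$. Hence, for small $\epsilon_0$ and $\sigma_0$ and large $\ell$,

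$$|1-F(\sigma\gamma+i\theta)|\ge(\sigma+|t|+|\eta|^2)/C\qquad(1/\ell\le\sigma\le\sigma_0).\tag{13}$$

Near $\theta=0$ this follows from (12). Elsewhere it follows by compactness, since the support of $Z$ generates $\mathbb Z^d$.

Put $D(\theta)=1-F(\gamma/\ell+i\theta)$ and $\Delta(\theta)=1/\ell+|t|+|\eta|^2$, extended periodically. Let $\partial_t$ be the derivative along $\gamma$, and $\partial_\eta$ a derivative along a fixed unit vector orthogonal to $v$. By (11), $\partial_\eta D=\mathcal O(\Delta^{1/2})$. All derivatives of $D$ are bounded, so the chain rule and (13) give

$$\big|\partial_t^p\partial_\eta^{p'}(1/D)\big|\le C\Delta^{-1-p-p'/2}.\tag{14}$$

Let $U(k)$ be the mass of $U$ at $\gamma\cdot k$. Distinct $k$ give distinct points.

**Lemma 7.** *On the disc, and for $\gamma\cdot k\in[\ell/2,2\ell]$,*

$$|U(k)|\le C\ell^{-(d-1)/2}\big(1+|k^\perp|/\sqrt\ell\big)^{-M}.\tag{15}$$

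*If $\mu=\rho z$, $\gamma\cdot k/\ell\to1$ and $k^\perp/\sqrt\ell\to y$, then*

$$\ell^{(d-1)/2}U(k)\to\mathcal N(y-\beta z^r).\tag{16}$$

*Here $\mathcal N$ is a positive multiple of a nondegenerate Gaussian density on $\gamma^\perp$, continued analytically.*

This is a version, with complex weights, of the multidimensional renewal theorem [19].

*Proof.* We have

$$U(k)=\int_{[-\pi,\pi]^d}\frac{e^{(\sigma\gamma+i\theta)\cdot k}}{1-F(\sigma\gamma+i\theta)}\frac{d\theta}{(2\pi)^d}.$$

At $\sigma=\sigma_0$ this is Fourier inversion of an absolutely convergent series. By (13) and periodicity, we may move to $\sigma=1/\ell$.

Integrate by parts $d$ times along $\gamma$ and $p'$ times along a vector orthogonal to $v$. Then (15) follows from (14) and from

$$\int\Delta^{-1-P}d\theta\le C\ell^{P-(d-1)/2}\qquad(P>(d-1)/2).$$

For (16), keep the $d$ integrations along $\gamma$, and rescale $s=s'/\ell$ and $\eta=\eta'/\sqrt\ell$. By (12),

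$$\ell D\to\langle H\rangle_0(s'+\Psi),\qquad\Psi=iz^r\beta\cdot\eta'+\tfrac12Q(\eta').$$

The convergence is locally uniform in complex $s'$, so derivatives converge too. By (14), the rescaled integrand is dominated by $C(1+|t'|+|\eta'|^2)^{-d-1}$, where $s'=1+it'$. For small $\epsilon_0$ we have $\operatorname{Re}\Psi>-1$, and so

$$\int\frac{d!\,e^{s'}}{(s'+\Psi)^{d+1}}\frac{dt'}{2\pi}=e^{-\Psi}.$$

The remaining integral is a positive constant times $\int e^{i\eta'\cdot y-\Psi}d\eta'$, which is (16). ∎

For an integer $K\ge1$, let $N_K$ be the supremum of $|U|(I)$ over the disc and over closed intervals $I\subset[\ell/2,2\ell]$ of length $2/K$.

**Lemma 8.** *For fixed $K$, $\limsup_{\ell\to\infty}N_K\le C/K$, with $C$ independent of $K$. If $\gamma$ is Diophantine and $K=\lceil\ell^{d+1}\rceil$, then $N_K\le C\ell^{-(d-1)/2}$.*

*Proof.* Since $\Gamma$ is dense, there is $k_0$ with $\gamma\cdot k_0\in(2/K,3/K)$. Consider the lattice points with $\gamma\cdot k\in I$ and $|k^\perp|\le W$. The translates of this set by $jk_0$, for $0\le j<K$, are disjoint. They lie in a slab of bounded thickness and radius $W+K|k_0^\perp|$. So for large $W$ the set has at most $CW^{d-1}/K$ points. Summing (15) over $W=2^j\sqrt\ell$ proves the first claim.

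For the second, (3) shows that distinct points with $|k|\le C\ell$ have levels at least $\ell^{-d}/C$ apart. Thus $I$ contains the level of at most one point with $|k^\perp|\le\ell$. By (15), the other points contribute less than any power of $\ell$. ∎

Combining this with (6) shows that $\tilde h$ is bounded near $\ell$. Likewise, if $\|B\|\le C$ and $I$ is an interval of length $2/K$ near $\ell$, then

$$(|U|*|B|)(I)\le CN_K+Ce^{-\ell/C}.\tag{17}$$

Indeed, shifts $|y|<\ell/3$ are controlled by $N_K$. Larger shifts contribute an exponentially small amount because $\sigma_0\le\alpha/8$.

### 5.3 An equation for the dependence on the threshold

Along each trajectory, the quantity averaged in $f(y)$ is a constant times $e^{(b-m)y}$ between successive record values. Hence $f$ is left-continuous, and

$$(\partial_y+m-b)f=E,$$

where $E$ is a purely atomic measure. By Lemma 2, $E$ is analytic in $\mu$ and has bounded norm.

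If $\iota=1$ and $\mu=0$, then $f(y)=\mathbb P(H\ge y)$ for $y>0$, and $E=\delta_0-\Pi$. For $\iota=1$ we can therefore write $E=\delta_0-\Pi+\mu E_1$, with $E_1$ analytic. Set $B=A*E_1$ if $\iota=1$, and $B=A*E$ if $\iota=0$. Since $U*(\delta_0-\Pi)=\delta_0$,

$$(\partial_y+m-b)\tilde h=\mu^\iota\,U*B+\iota A.\tag{18}$$

The factor $\mu^\iota$ is the source of the difference between the two thresholds.

Comparing residues at $s=0$ in the transform of (18) gives $\mu^\iota\hat B(0)=(m-b)\bar H_\mu h_\infty$. Now $m'(0)\ne0$ covers the case $\iota=1$, and $b>0$ covers the case $\iota=0$. Thus

$$\hat B(0)\ne0\quad\text{at }\mu=0,\qquad\text{and}\qquad|m-b|\le C|\mu|^\iota.\tag{19}$$

### 5.4 Derivation of the upper bounds

Let $\psi$ be a smooth probability density supported in $(-1,1)$, and let $\psi_K(y)=K\psi(Ky)$. Equations (17)–(19) bound the variation of $\tilde h$ near $\ell$, and give

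$$|\tilde h(\ell)-\tilde h*\psi_K(\ell)|\le C\rho^\iota(1/K+N_K)+Ce^{-\ell/C}.\tag{20}$$

By (13), the Laplace inversion contour can be moved from $\operatorname{Re}s=\sigma_0$ to $s=1/\ell+i\omega$. Thus

$$\tilde h*\psi_K(\ell)=\int e^{s\ell}\,\hat\psi(s/K)\,\mathcal H(s)\,\frac{d\omega}{2\pi},\qquad\mathcal H=\frac{\hat A\hat f}{1-\hat\Pi}=\frac{\mu^\iota\hat B/D(\omega\gamma)+\iota\hat A}{s+m-b}.$$

Split the integral with a smooth cutoff that equals 1 for $|\omega|\le\omega_0$ and vanishes for $|\omega|\ge2\omega_0$. Here $\omega_0$ is a small constant.

*Low frequencies.* The function $\hat\psi(s/K)\mathcal H(s)-h_\infty/s$ is analytic and bounded near $s=0$, uniformly in $K$ and $\mu$. Repeated integration by parts shows that it contributes $\mathcal O(\ell^{-M})$. The pole contributes $h_\infty+\mathcal O(\ell^{-M})$, as one sees by applying the same argument to its complementary high-frequency part.

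*High frequencies.* Use the second expression for $\mathcal H$, in which $|s+m-b|\ge|\omega|/2$. The function $\hat\psi(s/K)$ and its derivatives are $\mathcal O((1+|\omega|/K)^{-M'})$ for any $M'\ge2$. After $M$ integrations by parts, (14) bounds this part by

$$C\ell^{-M}\int_{|\omega|\ge\omega_0}\frac{\rho^\iota\Delta(\omega\gamma)^{-M-1}+1}{|\omega|(1+|\omega|/K)^{M'}}\,d\omega.$$

Write $\omega\gamma=2\pi k+\theta$. Then $t=\omega-2\pi k\cdot v$ and $|\eta|=2\pi\delta(k)$, where $\delta(k)=|k-(k\cdot v)\gamma|$. Only $k$ with $\delta(k)\le C$ occur. For $k\ne0$, the frequency $|\omega|$ is comparable to $|k|$. For $k=0$, we have $\Delta\ge\omega_0$. Integrating over $t$ gives

$$|\tilde h*\psi_K(\ell)-h_\infty|\le C\rho^\iota S_K+C\ell^{-M}\ln(2K),\tag{21}$$

$$S_K=\sum_{k\ne0,\ \delta(k)\le C}\frac1{|k|\,(1+|k|/K)^{M'}\,(1+\ell\delta(k)^2)^M}.$$

The sum runs over a tube, which contains $\mathcal O(W)$ points with $|k|\le W$.

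*Part (a).* Rational independence and $d\ge2$ imply $\delta(k)>0$ for $k\ne0$. For fixed $K$, dominated convergence gives $S_K\to0$. Let $\ell\to\infty$ and then $K\to\infty$ in (20) and (21), using Lemma 8. Uniformly on the disc,

$$h-h_\infty=o(\rho^\iota).\tag{22}$$

*Part (b).* By (4), distinct lattice points with $\delta(k)\le\delta$ are at least $\delta^{-(d-1)+\epsilon}/C$ apart. This includes the origin. Hence at most $CW\delta^{d-1-\epsilon}$ nonzero such points have $|k|\le W$, and

$$\sum_{k\ne0,\ \delta(k)\le\delta}|k|^{-1}(1+|k|/K)^{-M'}\le C\delta^{d-1-\epsilon}\ln(2K).$$

Summing over $\delta=2^j\ell^{-1/2}$, with $M\ge d$, gives $S_K\le C\ell^{-(d-1-\epsilon)/2}\ln(2K)$. Take $K=\lceil\ell^{d+1}\rceil$ and use Lemma 8. Uniformly on the disc,

$$h-h_\infty=\mathcal O\big(\rho^\iota\ell^{-(d-1)/2+\epsilon}\big).\tag{23}$$

Since $|h_\infty|\ge1/C$ on the disc, $\ln(h/h_\infty)$ is analytic there and obeys the same bounds. Its $n$-th derivative at zero is $R_n$. Cauchy's estimate multiplies (22) and (23) by $C\rho^{-n}$, which proves (a) and (b). ∎

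### 5.5 Derivation of the lower bound

First fix $\ell'$, and write $n=\iota+rj$. At $\mu=0$, the measure $B$ is atomic and has nonzero total mass, by (19). Hence some coset $y_0+\Gamma$ carries a mass $B^\sharp\ne0$.

Because $\beta\ne0$, the function $(\beta\cdot\nabla)^j\mathcal N$ is a nonzero polynomial times a Gaussian. Choose $y\in\gamma^\perp$ at which it does not vanish.

For large $L$, choose $k\in\mathbb Z^d$ such that

$$\ell=y_0+\gamma\cdot k\in(L,L+1),\qquad k^\perp=y\sqrt L+\mathcal O(1).$$

To do so, round $Lv+y\sqrt L$ to a lattice point and correct it by one of finitely many lattice vectors. This is possible because $\Gamma$ is dense.

By (18), the jump of $\tilde h$ at this level is

$$\tilde h(\ell+)-\tilde h(\ell)=\mu^\iota\sum_{k'}B(\{y_0+\gamma\cdot k'\})\,U(k-k')+\iota A(\{\ell\}).$$

The last term, and the terms with $|\gamma\cdot k'|\ge\ell/3$, are exponentially small. For the others, put $\mu=\rho z$. The measure $B$ converges in norm to its value at $\mu=0$. By (15), (16) and dominated convergence,

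$$\rho^{-\iota}\ell^{(d-1)/2}\big[\tilde h(\ell+)-\tilde h(\ell)\big]\to B^\sharp z^\iota\mathcal N(y-\beta z^r),$$

boundedly for $|z|\le\epsilon_0$.

By (22), $\tilde h(\ell)\to h_\infty(0)>0$ uniformly on the disc. The rescaled jump of $\ln\tilde h$ therefore has the same limit, divided by $h_\infty(0)$. Cauchy's formula shows that $\partial_\mu^n\ln\tilde h|_{\mu=0}$ jumps by

$$\ell^{\zeta_n}\left[\frac{n!}{j!}\,\frac{B^\sharp}{h_\infty(0)}\,(-\beta\cdot\nabla)^j\mathcal N(y)+o(1)\right].\tag{24}$$

The leading coefficient is nonzero. Replacing $\tilde h$ by $h$ changes this derivative by an exponentially small amount, so (c) holds for fixed $\ell'$.

If $\ell'$ is proportional to $\ell$, the measure $A$ is exponentially close to its value at $\ell'=\infty$. By (17) and Cauchy's estimate, so is $R_n$. This completes the proof of Theorem 4. ∎

### 5.6 Derivation for a random threshold

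Let $p_Y$ be the density of $Y$. By Sec. 3.2, the conditional generating function is proportional to $e^{\ell m}\,h*\psi(\ell)$, with

$$\psi(y)=p_Y(-y)\,e^{-(m-b)y}.$$

The derivation of (21) applies to this $\psi$ with $K=1$, and with $h_\infty$ replaced by $h_\infty\hat\psi(0)$. By (4), $\delta(k)\ge|k|^{-2}/C$. Taking $M'=4M+2$ gives $S_1=\mathcal O(\ell^{-M})$. Cauchy's estimate loses only a fixed power of $\ell$, and $M$ is arbitrary. This proves Theorem 6. ∎

## 6. Generic currents and a random walker on a two-dimensional lattice

### 6.1 Main results

Consider a network on which $\mathbf q_{xy}>0$ implies $\mathbf q_{yx}>0$. Suppose that it has $d\ge2$ independent cycles and violates detailed balance. We parametrise currents by their weights $\gamma\in\mathbb R^d$ on the fundamental cycles.

**Theorem 9.** *For Lebesgue-almost every $\gamma$ with positive average current, the current has rank $d$, is Diophantine, and has $r=1$ at both thresholds. Consequently, (1) holds exactly for $n\le d+1$ at the positive threshold, and exactly for $n\le d$ at the negative threshold.*

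Next consider the walker studied in [2], which hops along axis $i=1,2$ of a periodic lattice at rates $k_i^\pm$. Let $\mathcal A_i=\ln(k_i^+/k_i^-)>0$ be the two affinities.

**Corollary 10.** *Let $O$ be the entropy production of this walker, let $\mathcal A_2/\mathcal A_1$ be irrational, and take $\ell_+=\ell_-=\ell$. Then $m_+=m_-$, and (1) holds exactly for $n\le3$ at the positive threshold and exactly for $n\le2$ at the negative one. Moreover, for some $c>0$ and all large $L$,*

$$\sup_{\ell\in[L,L+1]}|\kappa_3^+-\kappa_3^-|\ge cL.$$

Reference [2] ends by asking how the equality of first-passage moments at the two thresholds, stated for entropy production in [20], follows from the Perron martingale. Corollary 10 shows that this equality does not hold for general jump processes that overshoot, even at leading order in the third cumulant.

### 6.2 Derivation for generic currents

Take for $Z_t$ the net currents through the chords of a spanning tree. Then $\Lambda$ does not depend on $\gamma$. Almost every $\gamma$ is rationally independent and Diophantine, so only $r=1$ remains to be shown.

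By the definition of $v$, we have $r>1$ exactly when

$$\nabla^2\Lambda(b\gamma)\,\gamma\ \text{ is parallel to }\ \nabla\Lambda(b\gamma).\tag{25}$$

Since detailed balance is violated, $\nabla\Lambda(0)\ne0$. Choose $\eta\ne0$ orthogonal to $\nabla\Lambda(0)$. Differentiating (10) twice gives

$$\eta\cdot\nabla^2\Lambda(0)\eta=\langle(\eta\cdot Z)^2\rangle_0/\langle\tau\rangle_0>0.\tag{26}$$

At the positive threshold, (25) implies $\eta\cdot\nabla^2\Lambda(0)\gamma=0$. By (26), this confines $\gamma$ to a hyperplane. Condition (25) in fact singles out the currents with the smallest relative variance, called hyperaccurate in [21].

For the negative threshold, note that $\Lambda$ is convex and tends to infinity in every direction, because every cycle can be run both ways. Its minimum is negative. So $a^*$ exists, and $\Sigma=\{\Lambda=0\}$ is a connected analytic hypersurface containing both $0$ and $u=a^*\gamma$.

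Condition (25) now says that $\nabla^2\Lambda(u)u$ is parallel to $\nabla\Lambda(u)$. This analytic condition holds either on a null subset of $\Sigma$ or on all of $\Sigma$. In the latter case, divide by $|u|$ and let $u\to0$ with tangent $\eta$. This contradicts (26). The exceptional $\gamma$ therefore lie in a cone over a null set. Corollary 5 completes the proof. ∎

### 6.3 Derivation for the random walker

Up to a rescaling of $Z$ by the lattice length, which affects neither $d$ nor $r$, we have $\gamma=(\mathcal A_1,\mathcal A_2)$ and

$$\Lambda(u)=\sum_{i=1}^2\big[k_i^+(e^{-u_i}-1)+k_i^-(e^{u_i}-1)\big].$$

At $b=0$, condition (25) reads

$$\mathcal A_1\coth(\mathcal A_1/2)=\mathcal A_2\coth(\mathcal A_2/2).$$

This is false, because $x\coth(x/2)$ is strictly increasing for $x>0$. So $r=1$ at the positive threshold.

The symmetry $\Lambda(\gamma-u)=\Lambda(u)$ gives $a^*=1$, $m_+=m_-$ and $v(1-a)=v(a)$. Hence $r=1$ at the negative threshold too. Corollary 5 with $d=2$ gives the stated ranges. Finally, $R_3^+=o(\ell)$ by Theorem 4(a), whereas $R_3^-$ oscillates by at least a constant times $L$ by Theorem 4(c). ∎

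## 7. Discussion

### 7.1 Summary

The formulae of [2] for the mean and the variance of $T$ hold at both thresholds, and we have proved them together with error bounds. Thermodynamic uncertainty relations built on these two cumulants are unaffected.

Higher cumulants are not determined by $\lambda$ alone. They all follow large deviation theory precisely for regular observables. For a generic current, the first failure occurs at order $d+2$ at the likely threshold and at order $d+1$ at the unlikely one. In principle, first-passage statistics with a sharp threshold thus reveal the number of independent cycles in the network.

### 7.2 Extensions and open problems

For $d=2$ and $r=1$, Corollary 5 settles every order for every choice of weights. For non-Diophantine weights and $d\ge3$, it leaves open the orders strictly between $2r+\iota$ and $n_c$. When $r>1$, we have no lower bound at orders for which $r$ does not divide $n-\iota$.

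We have also not found the limiting law of $R_n/\ell^{\zeta_n}$ for random weights. The results of [14] suggest a description in terms of random lattices.

Finally, Theorem 6 shows that a fixed smooth uncertainty in the threshold removes the anomaly. The crossover as this uncertainty shrinks with $\ell$ would determine the resolution needed to observe it.

## Appendix A. The order $r$ is finite

Suppose that $r=\infty$. Choose $\eta\ne0$ orthogonal to the locally constant vector $v(a)$, and put $G(u)=\eta\cdot\nabla\Lambda(u)$. By analyticity, $G(a\gamma)=0$ for all real $a$.

The characteristic polynomial $P(\lambda,u)$ of the matrix defining $\Lambda$ has coefficients that are Laurent polynomials in $e^{u_1},\dots,e^{u_d}$. The Perron root is simple, so

$$G=-\frac{\eta\cdot\nabla_uP}{\partial_\lambda P}\bigg|_{\lambda=\Lambda(u)}.$$

Thus $G$ is algebraic over the field of rational functions of the $e^{u_i}$.

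If $G$ is not identically zero, its minimal polynomial has a nonzero constant term. Clearing denominators gives

$$P_0+P_1G+\dots+P_NG^N=0,$$

with Laurent polynomials $P_j$ and $P_0\ne0$. It follows that $P_0$ vanishes along the line $u=a\gamma$. This is impossible, because the exponentials $e^{a\gamma\cdot k}$ have distinct exponents and are linearly independent.

Hence $G\equiv0$, and $\Lambda(s\eta)=0$ for all $s$. Equation (10) then gives $\langle e^{-s\eta\cdot Z}\rangle_0=1$ for small $s$, so $\eta\cdot Z=0$ almost surely. This contradicts Lemma 2. ∎
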